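# A power saving in the Weil bound for Artin–Schreier curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^n$ with $n$ odd, and let $N_f$ be the number of $\mathbb F_q$-points on the curve $y^p-y=f(x)$, of genus $g$. The known general improvements of Weil's bound $|N_f-q-1|\le 2g\sqrt q$ use the first Newton slope. They save a power of $q$ whose exponent tends to $0$ as $\deg f$ grows. Using all the slopes, we prove $|N_f-q-1|\le g(2\sqrt q-q^{1/6})$ for odd $n\ge n_0(p)$, uniformly in $f$ and its degree. We also give explicit bounds for every odd $n$, such as $g\sqrt{4q-q^{2/3}}$ for $p=2,3$. For abelian varieties with a given Newton polygon we determine the optimal exponent of the saving.

## 1. Introduction

Throughout, $p$ is a prime, $n$ is **odd**, and $q=p^n$. Let $f\in\mathbb F_q[x]$ have degree $m\ge2$ prime to $p$. The smooth projective curve $X_f:y^p-y=f(x)$ has genus $g=(p-1)(m-1)/2$. Put $N_f=\#X_f(\mathbb F_q)$. The set $Z_f=\{a\in\mathbb F_q:\operatorname{Tr}f(a)=0\}$ satisfies
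$$|Z_f|-q/p=(N_f-q-1)/p,$$
so it suffices to bound $|N_f-q-1|$. The *saving* of a bound is its difference from Weil's bound $2g\sqrt q$.

### Previous results

Serre [17] proved $|N_f-q-1|\le g\lfloor2\sqrt q\rfloor$. If all Newton slopes of $X_f$ are at least $\mu$, then divisibility gives
$$|N_f-q-1|\le p^{\lceil n\mu\rceil}\left\lfloor \frac{g\lfloor2\sqrt q\rfloor}{p^{\lceil n\mu\rceil}}\right\rfloor. \tag{1}$$
The main theorem of Cramer and Xing [4] is (1) with $\mu=1/\max(g,2)$. McGuire and Yılmaz [11] improved it, using a slope bound in terms of base-$p$ digit sums of the kind due to Moreno and Moreno [12].

The combination of Serre's method with divisibility goes back to Litsyn, Moreno and Moreno [9]. Dividing by $p^{\lfloor n\mu\rfloor}$ before applying Serre's argument gives the variant
$$|N_f-q-1|\le g\,p^{\lfloor n\mu\rfloor}\left\lfloor 2\sqrt q/p^{\lfloor n\mu\rfloor}\right\rfloor. \tag{2}$$

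The best possible $\mu=\mu(p,m)$ is known from work of Scholten and Zhu [15] and Blache [3]. For example:

- $\mu=1/\lfloor\log_2(m+1)\rfloor$ if $p=2$;
- $\mu=\lceil (p-1)/m\rceil/(p-1)$ if $p>2m$;
- $\mu\le 1/(k(p-1))$ if $m\ge p^k-1$.

Even when combined, (1) and (2) save less than $(g+p)q^{\mu}$, and $\mu\to0$ as $m\to\infty$. To my knowledge these are the best general bounds in the range $m\le\sqrt q$ where Weil's bound is nontrivial.

Other improvements have a different scope. Rojas-León and Wan [13] obtain much stronger bounds when $p$ is large compared with $m$ and $n$, under additional hypotheses on $f$. Kaufman and Lovett [8] allow sparse terms of large degree. For $m<p$, Ma and Xing [10] bound $N_f$ in terms of the minimum distance of a code, which they evaluate for $m=2$ and in numerical examples.

### New results

Write $\{x\}$ for the fractional part of $x$. For $0<\tau\le 1/2$ put
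$$c_\tau(q)=\min\left(\frac12,\ \min_{0\le j\le\lceil n\tau\rceil}p^{|j-n\tau|}\left\{\frac{2\sqrt q}{p^j}\right\}\right)>0,$$
where $j$ runs over integers.

**Theorem 1 (explicit bounds).** *The following hold for all $p$, all odd $n$, and all $f$ as above.*

*(a) Let $\kappa=\frac23$ if $p=2$, and $\kappa=\frac12+\frac1{2\min(p,m)}$ if $p$ is odd. Then*
$$|N_f-q-1|\le g\sqrt{4q-q^{\kappa}}\le g\left(2\sqrt q-\tfrac14q^{\kappa-1/2}\right).$$

*(b) We have $|N_f-q-1|\le g\big(2\sqrt q-c_{1/4}(q)\,q^{1/8}\big)$. If $p=2$, we also have $|N_f-q-1|\le g\big(2\sqrt q-c_{1/3}(q)\,q^{5/21}\big)$.*

**Theorem 2 (main theorem).** *For each prime $p$ there is $n_0(p)$ such that, for all odd $n\ge n_0(p)$ and all $f$ of any degree $m\ge2$ prime to $p$,*
$$|N_f-q-1|\le g\left(2\sqrt q-q^{1/6}\right).$$
*For $p=2$ the exponent $1/6$ can be replaced by $0.264$.*

Theorem 2 comes from a sharp result on abelian varieties. Let $A/\mathbb F_q$ have dimension $g\ge1$ and Frobenius trace $t(A)$. Let $\lambda_1\le\dots\le\lambda_g\le\frac12$ be its first $g$ Newton slopes, and put
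$$H(k)=\lambda_1+\dots+\lambda_k,\qquad \delta=\binom{g+1}{2}^{-1}\sum_{k=1}^gH(k). \tag{3}$$

**Theorem 3.** *Fix $p$ and $\varepsilon>0$.*

*(a) For all odd $n\ge n_0(p,\varepsilon)$, every abelian variety $A/\mathbb F_q$, of any dimension $g$, satisfies*
$$|t(A)|\le g\left(2\sqrt q-q^{\delta-\varepsilon}\right).$$

*(b) Fix a symmetric Newton polygon from $(0,0)$ to $(2g,g)$, with slopes in $[0,1]$ and integral break points. For all large $n$ prime to $(2g)!$, some $A/\mathbb F_q$ with this polygon satisfies $t(A)\ge 2g\sqrt q-q^{\delta+\varepsilon}$.*

### Comparison and limitations

By [3, 15], the exponent in Theorem 2 exceeds $\mu(p,m)$ when $p=2$ and $m\ge15$, and for every odd $p$ when $m\ge26$. In these cases our saving exceeds that of (1) and (2) by a power of $q$. For every $m$ we have $\delta\ge\lambda_1\ge\mu$, and $\delta>\lambda_1$ unless $\lambda_1=\dots=\lambda_g$.

For $p=2$, Theorem 1(a) sharpens the Weil–Carlitz–Uchiyama bound, for all odd $n$ and $m$, to
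$$\Big|\sum_{x\in\mathbb F_q}(-1)^{\operatorname{Tr}f(x)}\Big|\le(m-1)\sqrt{q-\tfrac14q^{2/3}}.$$

Consider Example 2 of [11], where $q=2^{101}$ and $m=83$. From the hexadecimal expansion $\sqrt2=1.\mathrm{6A09E667F3BCC908}\ldots$ one reads off $c_{1/3}(q)=1/2$.

| Bound | Improvement on Serre's bound |
|---|---|
| Cramer–Xing | $6$ |
| McGuire–Yılmaz | $18\,902$ |
| (1) and (2) combined, with the optimal $\mu=1/6$ | less than $2.9\cdot10^6$ |
| Theorem 1(b) | more than $3.4\cdot10^8$ |

Theorem 1(b) also covers large characteristic. Fix an odd $n\ge3$. For each integer $k\ge0$, the numbers $2p^{k+1/2}$ are equidistributed modulo $1$ as $p$ runs over the primes [2]. Since $|j-n/4|\ge1/4$, we get $c_{1/4}(p^n)=1/2$ for a set of primes of density one.

The thresholds $n_0$ are ineffective, because they come from the Subspace Theorem. Optimality is claimed for abelian varieties, not for the curves $X_f$. For small $q$ or $m$, the bounds (1) and (2) can still be better than Theorem 1. One may always take the least bound and round it down to a multiple of $p^{\lceil n\mu\rceil}$. The hypothesis that $n$ is odd is necessary, since maximal curves $X_f$ exist for even $n$.

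## 2. Notation

Fix an embedding of $\overline{\mathbb Q}\subset\mathbb C$ into $\overline{\mathbb Q}_p$. Let $v=v_p/n$, so that $v(q)=1$. Write $x_+=\max(x,0)$ and $B=2\sqrt q$.

By Weil's theorem, the characteristic polynomial of Frobenius on $A$ is $\prod_{i=1}^g(T^2-x_iT+q)$, where
$$x_i\in[-B,B],\qquad h_A(T):=\prod_i(T-x_i)\in\mathbb Z[T],\qquad t(A)=\sum_i x_i.$$
The roots of $T^2-x_iT+q$ have valuations $\lambda_i$ and $1-\lambda_i$, where $\lambda_i=\min(v(x_i),\frac12)$. We order the $x_i$ so that the $\lambda_i$ increase. For $0\le\tau\le\frac12$ put
$$\Phi(\tau)=\sum_{i=1}^g(\tau-\lambda_i)_+ .$$
This also equals the sum of $(\tau-v(\alpha))_+$ over all $2g$ Frobenius eigenvalues $\alpha$. For the Jacobian of $X_f$ we have $t(A)=q+1-N_f$.

We use Newton polygons in the following form. Let $a_0=1$, and let $\alpha$ run over the roots of $\sum_k a_kT^{r-k}$, or over the reciprocal zeros of a $p$-adic entire series $\sum_k a_kT^k$. Then
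$$\sum_\alpha(\tau-v(\alpha))_+=\max_{k\ge0}\big(k\tau-v(a_k)\big). \tag{4}$$

## 3. The slopes of $X_f$

**Proposition 4.** *For the Jacobian of $X_f$ the following hold.*

*(i) $\Phi(\tau)\le g\tau^2$ for $0\le\tau\le\frac12$, and $\Phi(\frac12)\le g\,\frac{m-1}{4m}$.*

*(ii) If $p$ is odd, then $\Phi(\frac12)\le g\,\frac{p-1}{4p}$.*

*(iii) If $p=2$, then $\Phi(\frac1\ell)\le\frac1\ell\big\lfloor\frac{g}{2^\ell-1}\big\rfloor$ for every integer $\ell\ge2$.*

Part (i) follows from the classical Hodge bound [1], and we recover it along the way. Parts (ii) and (iii) go beyond that bound when $m$ is large. The cycles in the proof are related to the supports that Blache [3] uses for the first slope. We count them with a form of the cycle lemma [5].

*Proof.* **Step 1: Dwork's trace formula.** Let $\zeta$ be a primitive $p$-th root of unity, and put
$$S_k=\sum_{x\in\mathbb F_{q^k}}\zeta^{\operatorname{Tr}_{\mathbb F_{q^k}/\mathbb F_p}f(x)},\qquad L(f,T)=\exp\sum_{k\ge1}S_k\frac{T^k}k.$$
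The numerator of the zeta function of $X_f$ is $\prod_{a\in\mathbb F_p^*}L(af,T)$. A constant term in $f$ multiplies the reciprocal zeros by roots of unity, so we may assume $f=\sum_{j=1}^mf_jx^j$.

We recall the standard formula [6, 1]. Let $E\in\mathbb Z_p[[x]]$ be the Artin–Hasse exponential. Let $\gamma$ be the zero of $\sum_{i\ge0}x^{p^i}/p^i$ with $v_p(\gamma)=1/(p-1)$ and $E(\gamma)=\zeta$. With Teichmüller lifts $\hat f_j$, write $\prod_jE(\gamma\hat f_jx^j)=\sum_kc_kx^k$. Then $c_0=1$, $c_k=0$ for $k<0$, and
$$v_p(c_k)\ge\frac{\lceil k/m\rceil}{p-1}. \tag{5}$$
The trace formula says that $S_k-1=(q^k-1)\operatorname{tr}\Psi^k$, where $\Psi$ is the product of the $n$ Frobenius conjugates of the matrix $(c_{pi-j})_{i,j\ge0}$. The conjugates also satisfy (5).

Row $0$ of each factor is $(1,0,0,\dots)$. Let $U$ be the product of the submatrices indexed by $i,j\ge1$. Then $S_k=q^k+(q^k-1)\operatorname{tr}U^k$, so
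$$L(f,T)=\frac{D(T)}{(1-qT)D(qT)},\qquad D(T)=\det(1-TU)=\sum_kd_kT^k.$$
The entire series $D$ has integral coefficients. Hence $L(f,T)$ and $D(T)$ have the same reciprocal zeros with $v<1$.

**Step 2: reduction to permutations.** Expand $d_k$ by the Cauchy–Binet formula. A term is specified by $k$-element sets $I_s\subset\mathbb Z_{\ge1}$, for $s\in\mathbb Z/n$, and bijections $I_s\to I_{s+1}$.

Let $\Omega$ be the disjoint union of the $I_s$. It has $nk$ elements, and it carries a permutation $\phi$ and a labelling $i:\Omega\to\mathbb Z_{\ge1}$. *Each label occurs at most $n$ times.* For a nonzero term, the integers
$$e(\omega)=\left\lceil\frac{p\,i(\omega)-i(\phi\omega)}m\right\rceil$$
are nonnegative, and by (5) the $v_p$-valuation of the term is at least
$$\frac1{p-1}\sum_\omega e(\omega)\ge\frac1m\sum_\omega i(\omega). \tag{6}$$
In particular the expansion converges. Put
$$\theta=(p-1)\tau,\qquad X=\frac1n\sum_{\omega\in\Omega}(\theta-e(\omega)).$$
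Then $k\tau-v(\text{term})\le X/(p-1)$. Apply (4) for each of the $p-1$ polynomials $af$. We see that any upper bound for $X$, valid for all such $\Omega$, is an upper bound for $\Phi(\tau)$.

**Step 3: proof of (i).** Let $s=\lfloor m\tau\rfloor\le m-1$. By (6),
$$X\le(p-1)\sum_{i\ge1}\Big(\tau-\frac im\Big)_+=(p-1)\Big(s\tau-\frac{s(s+1)}{2m}\Big).$$
Since $\frac{s+1}m\ge\frac s{m-1}$, the last bracket is at most $s\tau-\frac{s^2}{2(m-1)}\le\frac{(m-1)\tau^2}2$. For $\tau=\frac12$ it equals $\frac{s(m-1-s)}{2m}\le\frac{(m-1)^2}{8m}$. This proves (i).

**Step 4: a finer bound.** We claim that
$$X\le\int_0^\theta\lfloor m\,Y(\rho)\rfloor\,d\rho,\qquad Y(\rho)=\Big(1-\frac1p\Big)\sum_{l\ge1}\frac{\lfloor l\theta-\rho\rfloor}{p^l}. \tag{7}$$
Delete the cycles of $\phi$ on which $\theta-e$ has negative sum. This does not decrease $X$. On the remaining elements define
$$E_l(\omega)=\sum_{j=0}^{l-1}e(\phi^j\omega),\qquad R(\omega)=\min_{l\ge1}\big(l\theta-E_l(\omega)\big)\le\theta.$$
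The minimum exists because each cycle has nonnegative sum. We have
$$R(\omega)=\theta-e(\omega)+\min(0,R(\phi\omega)).$$
Summing over $\omega$ gives
$$nX=\sum_\omega R(\omega)_+=\int_0^\theta\#\{\omega:R(\omega)\ge\rho\}\,d\rho.$$

Suppose $R(\omega)\ge\rho$. Since $E_l(\omega)$ is an integer, $E_l(\omega)\le\lfloor l\theta-\rho\rfloor$ for all $l\ge1$. Iterating the inequality $p\,i(\omega)\le m\,e(\omega)+i(\phi\omega)$ and summing by parts, we obtain
$$i(\omega)\le m\sum_{l\ge1}\frac{e(\phi^{l-1}\omega)}{p^l}=m\Big(1-\frac1p\Big)\sum_{l\ge1}\frac{E_l(\omega)}{p^l}\le m\,Y(\rho).$$
There are at most $n\lfloor mY(\rho)\rfloor$ such $\omega$. This proves (7).

**Step 5: proof of (ii).** Take $\tau=\frac12$, so that $\theta=(p-1)/2$ is an integer. If $r=\lceil\rho\rceil$, then $Y(\rho)=\frac12-\frac rp$. Thus
$$\Phi(\tfrac12)\le\sum_{r=1}^{\theta}\left\lfloor\frac{m(p-2r)}{2p}\right\rfloor.$$
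The numerators have sum $m\theta^2$. Their least nonnegative residues modulo $2p$ are nonzero, distinct, and all of the same parity. So these residues have sum at least $1+3+\dots+(2\theta-1)=\theta^2$. Hence
$$\Phi(\tfrac12)\le\frac{(m-1)\theta^2}{2p}=g\,\frac{p-1}{4p}.$$

**Step 6: proof of (iii).** Take $p=2$ and $\theta=\tau=1/\ell$. For $0<\rho\le1/\ell$ we have $\lfloor l\theta-\rho\rfloor=\lfloor(l-1)/\ell\rfloor$. Therefore
$$Y(\rho)=\frac12\sum_{j\ge1}\sum_{l>j\ell}2^{-l}=\frac1{2(2^\ell-1)}.$$
Since $m=2g+1$, we get $\lfloor mY(\rho)\rfloor=\lfloor g/(2^\ell-1)\rfloor$, and (7) gives (iii). ∎

## 4. The explicit bounds

Let $h$ be a monic irreducible factor of $h_A$ over $\mathbb Q$, of degree $r$. Number its roots $x_1,\dots,x_r$ so that the corresponding slopes $\lambda_i$ increase. Put
$$y_i=B-x_i\ge0,\qquad \bar y(h)=\frac1r\sum_{i=1}^ry_i.$$
Summing over the irreducible factors with multiplicity, we have
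$$B-\frac{t(A)}g=\sum_h\frac{\deg h}g\,\bar y(h). \tag{8}$$
All our arguments apply equally to the numbers $-x_i$. It therefore suffices to bound $t(A)$ from above.

If $r\ge2$, then
$$2\bar y(h)\ge q^{\delta'(h)},\qquad \delta'(h)=\binom r2^{-1}\sum_{i<j}\min(\lambda_i,\lambda_j). \tag{9}$$
Indeed, the discriminant of $h$ is a nonzero integer with $v\ge2\sum_{i<j}\min(\lambda_i,\lambda_j)$. So the geometric mean of the numbers $|x_i-x_j|$ is at least $q^{\delta'(h)}$. Since $|x_i-x_j|\le y_i+y_j$, their arithmetic mean is at most $2\bar y(h)$. The idea of bounding a trace by a discriminant is due to Schur [16].

**Proposition 5.** *For every abelian variety $A/\mathbb F_q$ and every $0<\tau\le\frac12$,*
$$|t(A)|\le g\sqrt{4q-q^{\,1-2\Phi(1/2)/g}}, \tag{10}$$
$$|t(A)|\le g\left(2\sqrt q-c_\tau(q)\,q^{\,\tau-2\Phi(\tau)/g}\right). \tag{11}$$

*Proof of (10).* Since $n$ is odd, $B$ and $-B$ are conjugate over $\mathbb Q$. They therefore occur equally often among the $x_i$. Replace all these occurrences by $0$. This changes neither $\sum x_i$ nor the $\lambda_i$, and $\prod(T-x_i)$ stays in $\mathbb Z[T]$.

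Now $\prod_i(4q-x_i^2)$ is a positive integer with $v\ge2\sum\lambda_i=g-2\Phi(\frac12)$. By the Cauchy–Schwarz and arithmetic–geometric mean inequalities,
$$4q-\Big(\frac{t(A)}g\Big)^2\ge\frac1g\sum_i(4q-x_i^2)\ge q^{\,1-2\Phi(1/2)/g}.$$

*Proof of (11).* For an irreducible factor $h$ of degree $r$, let $a(h)$ be the mean of $\min(\lambda_i,\tau)$ over its roots. We claim that
$$\bar y(h)\ge c_\tau(q)\,q^{2a(h)-\tau}.$$
For $r\ge2$ this follows from (9), because
$$\min(\lambda_i,\lambda_j)\ge\min(\lambda_i,\tau)+\min(\lambda_j,\tau)-\tau.$$
For $r=1$ the root $x$ is an integer. Put $j=\min(v_p(x),\lceil n\tau\rceil)$. Then $p^j\mid x$ and $x\le B$, so
$$B-x\ge p^j\{B/p^j\}\ge c_\tau(q)\,p^{\,j-|j-n\tau|}=c_\tau(q)\,q^{2a(h)-\tau}.$$
This proves the claim.

With the weights in (8), the mean of $a(h)$ is $\tau-\Phi(\tau)/g$. Convexity of $s\mapsto q^s$ now gives (11). ∎

**Proof of Theorem 1.** Proposition 4 gives $1-2\Phi(\frac12)/g\ge\kappa$; for $p=2$, use part (iii) with $\ell=2$. So (a) follows from (10).

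For (b), apply (11) with $\tau=\frac14$ and $\Phi(\frac14)\le g/16$. When $p=2$, apply it also with $\tau=\frac13$ and $\Phi(\frac13)\le g/21$. ∎

## 5. A Diophantine estimate

Inequality (9) will suffice for factors of large degree. For factors of bounded degree we use Schlickewei's $p$-adic form of Schmidt's theorem.

**Subspace Theorem** [14]. *Let $d\ge2$ and $\varepsilon>0$. Let $L_1,\dots,L_d$ be linearly independent linear forms in $d$ variables with real algebraic coefficients. Let $L'_1,\dots,L'_d$ be linearly independent linear forms with rational coefficients. Then the nonzero $\mathbf x\in\mathbb Z^d$ with*
$$\prod_{i=1}^d|L_i(\mathbf x)|\,|L'_i(\mathbf x)|_p\le\|\mathbf x\|^{-\varepsilon}$$
*lie in finitely many proper subspaces of $\mathbb Q^d$.*

We also need a discrete form of Favard's inequality for concave functions.

**Lemma 6.** *Let $u(0),\dots,u(r+1)$ be a concave sequence with $u(0)=u(r+1)=0$. Let $\Sigma_j$ be the sum of the $j$ smallest of $u(1),\dots,u(r)$. Then $\Sigma_j\ge\frac{j(j+1)}{r(r+1)}\Sigma_r$ for $0\le j\le r$.*

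*Proof.* Let the maximum occur at $c\in\{1,\dots,r\}$. By concavity, $u$ lies above the broken line through $(0,0)$, $(c,u(c))$ and $(r+1,0)$. Hence $\Sigma_r\ge\frac{r+1}2u(c)$, which gives $\Sigma_{r-1}\ge\frac{r-1}{r+1}\Sigma_r$.

Deleting $u(c)$ replaces two consecutive differences, one nonnegative and one nonpositive, by their sum. That sum lies between them, so the shorter sequence is concave. The lemma follows by induction on $r$. ∎

**Proposition 7.** *Fix $p$, $r\ge1$ and $\varepsilon>0$. The following holds for all sufficiently large odd $n$. Let $0\le\lambda_1\le\dots\le\lambda_r\le\frac12$ be any real numbers, and define $H$ and $\delta$ by (3) with $r$ in place of $g$. Then there is no nonzero $h=\sum_{k=0}^ra_kT^{r-k}\in\mathbb Z[T]$ such that, writing $h(B+Y)=\sum_{k=0}^rb_kY^{r-k}$,*
$$v(a_k)\ge H(k)\quad\text{and}\quad|b_k|\le q^{k(\delta-\varepsilon)}\qquad(0\le k\le r).$$

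Here $a_0=0$ is allowed. The case $r=1$ is a case of Ridout's theorem. In general we must control every exceptional subspace, in the spirit of the stability condition of Faltings and Wüstholz [7]. We do this with a Wronskian.

*Proof.* Suppose such an $h$ exists for infinitely many odd $n$. The $\lambda_i$ may depend on $n$, but the implied constants below do not. Put
$$Q=p^{(n-1)/2},\quad \xi=2\sqrt p,\quad G(k)=\tfrac k2-H(k),\quad \eta=\tfrac12-\delta\ge0,$$
so that $B=Q\xi$. Let $F_n(T)=h(QT)\in\mathbb Z[T]$.

For a polynomial $F$ of degree at most $r$, let $z_k(F)$ be its coefficient of $T^{r-k}$. Let $w_k(F)$ be the coefficient of $Y^{r-k}$ in $F(\xi+Y)$. Then $z_k(F_n)=Q^{r-k}a_k$ and $w_k(F_n)=Q^{r-k}b_k$, so
$$|w_k(F_n)|\le q^{\,r/2-k(\eta+\varepsilon)},\qquad |z_k(F_n)|_p\ll q^{-r/2+G(k)}. \tag{12}$$
In particular, the coefficients of $F_n$ are $O(q^{r/2})$.

Choose a $\mathbb Q$-subspace $W$ of the polynomials of degree at most $r$ that contains $F_n$ for infinitely many $n$, and whose dimension $d\ge1$ is minimal. Restrict to those $n$. Define
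$$K=\{r-\deg F:0\ne F\in W\},\qquad J=\{r-\operatorname{ord}_\xi F:0\ne F\in W\otimes\mathbb R\}.$$
Both sets have $d$ elements. The forms $(z_k)_{k\in K}$ are linearly independent on $W$, and the forms $(w_j)_{j\in J}$ are linearly independent on $W\otimes\mathbb R$.

**The Wronskian.** The Wronskian of a basis of $W$ is a nonzero polynomial over $\mathbb Q$. A change of basis, even over $\mathbb R$, multiplies it by a constant. A basis with distinct degrees shows that its degree is $\sum_{k\in K}(r-k)-\binom d2$. A basis with distinct orders at $\xi$ shows that it vanishes at $\xi$ to order $\sum_{j\in J}(r-j)-\binom d2$.

It vanishes to the same order at the conjugate point $-\xi$. So twice this order is at most the degree, that is,
$$2\sum_{j\in J}j\ \ge\ \sum_{k\in K}k+dr-\binom d2. \tag{13}$$
The right side is positive, so $\sum_{j\in J}j\ge1$.

**Concavity.** The sequence $G(0),\dots,G(r)$ is concave and nondecreasing. It satisfies $G(0)=0$ and $\sum_{k=1}^rG(k)=\eta\binom{r+1}2$. Hence $G(r)\ge\eta(r+1)/2$.

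Put $u(k)=2G(k)-\eta k$ for $0\le k\le r$, and $u(r+1)=0$. Then $u(r)\ge\eta$ and $u(r)-u(r-1)\ge-\eta$. So $u$ is concave on $\{0,\dots,r+1\}$, and therefore nonnegative. Its sum is $\eta\binom{r+1}2$.

At least $r-d$ elements of $\{1,\dots,r\}$ lie outside $K$. Lemma 6 therefore gives
$$\sum_{k\in K}u(k)\le\eta\binom{r+1}2-\eta\binom{r-d+1}2=\eta\left(dr-\binom d2\right).$$
This also holds, with equality, when $d=r+1$. Together with (13), it yields
$$\sum_{k\in K}G(k)\le\eta\sum_{j\in J}j. \tag{14}$$

**Conclusion.** By (12) and (14),
$$\prod_{j\in J}|w_j(F_n)|\prod_{k\in K}|z_k(F_n)|_p\ll q^{-\varepsilon}. \tag{15}$$

If $d=1$, then $F_n=s_nF_*$, where $F_*$ generates $W\cap\mathbb Z[T]$ and $s_n$ is a nonzero integer. The left side of (15) is then a fixed positive constant times $|s_n||s_n|_p\ge1$. This is a contradiction.

If $d\ge2$, identify $W\cap\mathbb Z[T]$ with $\mathbb Z^d$. Since $\|F_n\|\ll q^{r/2}$, the left side of (15) is at most $\|F_n\|^{-\varepsilon/r}$ for large $n$. By the Subspace Theorem, some proper subspace of $W$ contains $F_n$ for infinitely many $n$. This contradicts the minimality of $d$. ∎

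## 6. Proofs of Theorems 3(a) and 2

**Proof of Theorem 3(a).** Let $h$ be an irreducible factor of $h_A$ of degree $r$. Define $H_h$ and $\delta(h)$ by (3), using the $r$ slopes of $h$. We first show that
$$\bar y(h)\ge q^{\delta(h)-\varepsilon} \tag{16}$$
once $n$ is large in terms of $p$ and $\varepsilon$ only. Fix an integer $r_0\ge\max(2,2/\varepsilon)$, and assume $q^{\varepsilon/2}\ge r_0$.

Suppose $r>r_0$. Since $H_h(r)\le r/2$,
$$\delta'(h)=\binom r2^{-1}\sum_{k=1}^{r-1}H_h(k)\ge\delta(h)-\frac1{r+1}\ge\delta(h)-\frac\varepsilon2.$$
So (16) follows from (9).

Suppose $r\le r_0$. The coefficients of $h$ satisfy $v(a_k)\ge H_h(k)$. Since $h(B+Y)=\prod(Y+y_i)$, we also have $0\le b_k\le(r\bar y(h))^k$. Apply Proposition 7 with $\varepsilon/2$, for each of the finitely many $r\le r_0$. For large $n$ it gives $r\bar y(h)>q^{\delta(h)-\varepsilon/2}$, and (16) follows.

We now combine the factors. For $0\le s\le\frac12$, let $M_h(s)$ be the proportion of the slopes of $h$ that exceed $s$. Define $M(s)$ in the same way for $h_A$, so that $M=\sum_h\frac{\deg h}gM_h$. The identity $\sum_kH_h(k)=\sum_{i\le j}\min(\lambda_i,\lambda_j)$ gives
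$$\delta(h)=\int_0^{1/2}\varphi_r(M_h(s))\,ds,\qquad \varphi_r(x)=\frac{rx^2+x}{r+1}=x^2+\frac{x(1-x)}{r+1}. \tag{17}$$
Likewise $\delta=\int_0^{1/2}\varphi_g(M(s))\,ds$.

On $[0,1]$ the function $\varphi_g$ is convex, and $\varphi_r\ge\varphi_g$ for $r\le g$. Hence $\sum_h\frac{\deg h}g\,\delta(h)\ge\delta$. By (8), (16) and the convexity of $s\mapsto q^s$, we obtain $B-t(A)/g\ge q^{\delta-\varepsilon}$. ∎

**Proof of Theorem 2.** Let $A$ be the Jacobian of $X_f$. Integrals without limits are over $[0,\frac12]$. By (17), for any bounded measurable function $M_0$,
$$\delta\ge\int M^2=\int M_0^2+2\int M_0(M-M_0)+\int(M-M_0)^2. \tag{18}$$
We also have $\int_0^\tau M=\tau-\Phi(\tau)/g$.

Let $p$ be odd, and take $M_0(s)=1-2s$. Proposition 4(i) says that $\int_0^\tau(M-M_0)\ge0$ for all $\tau\le\frac12$. Therefore
$$\int M_0(M-M_0)=2\int_0^{1/2}\left(\int_0^\tau(M-M_0)\right)d\tau\ge0.$$
Proposition 4(ii) gives $\int(M-M_0)\ge\frac1{4p}$. By Cauchy–Schwarz, $\int(M-M_0)^2\ge\frac1{8p^2}$. Since $\int M_0^2=\frac16$, we conclude that
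$$\delta\ge\frac16+\frac1{8p^2}.$$

Let $p=2$. Proposition 4(iii) gives
$$\int_0^{1/4}M\ge\frac7{30},\qquad\int_0^{1/3}M\ge\frac27,\qquad\int_0^{1/2}M\ge\frac13.$$
Let $M_0$ take the values $\frac{14}{15}$, $\frac{22}{35}$, $\frac27$ on $[0,\frac14]$, $(\frac14,\frac13]$, $(\frac13,\frac12]$ respectively. It satisfies these three inequalities with equality. It is also a positive combination of the indicator functions of $[0,\frac14]$, $[0,\frac13]$ and $[0,\frac12]$. So $\int M_0(M-M_0)\ge0$, and (18) gives
$$\delta\ge\frac{49}{225}+\frac{121}{3675}+\frac2{147}=\frac{2914}{11025}>0.2643.$$

Apply Theorem 3(a), with $\varepsilon=1/(8p^2)$ for odd $p$ and $\varepsilon=0.0003$ for $p=2$. ∎

**Remark.** Theorems 1 and 2 also hold for the curves $y^{p^u}-y=f(x)$ considered in [11], with $g=(p^u-1)(m-1)/2$. Over $\overline{\mathbb F}_p$, the Jacobian of such a curve is isogenous to the product of the Jacobians of $X_{af}$ for $a\in\mathbb F_{p^u}^*/\mathbb F_p^*$. So all the bounds on $\Phi/g$ that we used remain valid.

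## 7. Proof of Theorem 3(b)

We use the following case of the Honda–Tate theorem [18]. Let $P\in\mathbb Z[T]$ be monic, with all roots non-real and of absolute value $\sqrt q$. Suppose that $v(P_1(0))\in\mathbb Z$ for every monic irreducible factor $P_1$ of $P$ over $\mathbb Q_p$. Then $P$ is the characteristic polynomial of an abelian variety over $\mathbb F_q$.

Let $\lambda_i$, $H$ and $\delta$ be those of the given polygon. If $\delta=\frac12$, take the $g$-th power of a supersingular elliptic curve; the required inequality is then trivial for large $n$. Otherwise we may assume $\delta+\varepsilon<\frac12$. Implied constants below depend only on $p$ and $g$.

**A lattice.** Let $V$ be the space of real polynomials of degree less than $g$. For $F\in V$ write $F(B+Y)=\sum_{k=1}^gb_kY^{g-k}$. Give $V$ the coordinates $b_kq^{-k\delta}$ and the corresponding maximum norm. Let $\Lambda\subset V$ be the lattice with basis
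$$e_k=p^{\lceil nH(k)\rceil}T^{g-k}\qquad(1\le k\le g).$$
Translation by $B$ has determinant $1$, and $\sum_kH(k)=\sum_kk\delta$. So $\Lambda$ has covolume at most $p^g$.

Apply Proposition 7 with $r=g$, $a_0=0$, and $\varepsilon/(4g^2)$ in place of $\varepsilon$. For large $n$, it shows that the first minimum of $\Lambda$ is at least $q^{-\varepsilon/(4g)}$. By Minkowski's second theorem, the last minimum is $O(q^{\varepsilon/4})$. Hence every point of $V$ is within $O(q^{\varepsilon/4})$ of $p\Lambda$.

**The real roots.** Put $\Delta=q^{\delta+\varepsilon/2}$ and $h^*(T)=\prod_{i=1}^g(T-B+i\Delta)$. Choose
$$h\in T^g+e_1+\dots+e_g+p\Lambda\qquad\text{with}\qquad\|h-h^*\|\ll q^{\varepsilon/4}.$$
The coefficients of $\Delta^{-g}h(B+\Delta Y)$ differ from those of $\prod_{i=1}^g(Y+i)$ by $O(q^{-\varepsilon/4})$. So for large $n$, the polynomial $h$ has $g$ real roots
$$x_i\in(B-(g+1)\Delta,\,B)\subset(-B,B),$$
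and $\sum x_i\ge gB-q^{\delta+\varepsilon}$. All roots of $P(T)=\prod_i(T^2-x_iT+q)\in\mathbb Z[T]$ are then non-real and of absolute value $\sqrt q$.

**The slopes.** The coefficients of $h$ satisfy $v(a_k)=\lceil nH(k)\rceil/n\ge H(k)$. Equality holds at $k=0$ and at the break points, where $H(k)\in\mathbb Z$. For $0\le\tau\le\frac12$, the maximum of $k\tau-H(k)$ is attained at $k=\#\{i:\lambda_i<\tau\}$, which is $0$ or a break point. So (4) gives
$$\sum_i(\tau-v(x_i))_+=\sum_i(\tau-\lambda_i)_+\qquad(0\le\tau\le\tfrac12).$$
It follows that the numbers $\min(v(x_i),\frac12)$ are exactly the $\lambda_i$. Thus $P$ has the prescribed Newton polygon.

Finally, let $P_1$ be a monic irreducible factor of $P$ over $\mathbb Q_p$. Then $v(P_1(0))\in\frac1n\mathbb Z$. This number is also a sum of slopes, so it lies in $\frac1{(2g)!}\mathbb Z$. Since $n$ is prime to $(2g)!$, it is an integer. The Honda–Tate theorem now supplies the required $A$. ∎
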